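\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\apex}{\mathrm{apex}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\Lw}{\overleftarrow{L}}

\title{A $(1.5+\varepsilon)$-Approximation for Directed Tree Augmentation\\ with Arbitrary Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The weighted Directed Tree Augmentation Problem (WDTAP) asks for a cheapest set of directed links covering all fundamental dicuts of an oriented tree. Neuwohner, Silina and Zlatin gave a $(1.75+\varepsilon)$-approximation for instances in which the ratio between the largest and the smallest link cost is bounded. Without this assumption, no factor below $2$ was known. We give a $(1.5+\varepsilon)$-approximation for arbitrary costs, and a $1.36$-approximation for bounded cost ratio. Both algorithms are deterministic. They rest on a reduction to ``trimmed'' instances that loses only an arbitrarily small additive constant in the ratio. A trimmed instance has two kinds of links: doubling the first kind makes it solvable by dynamic programming, and doubling the second kind makes it totally unimodular. For bounded cost ratio, we replace the dynamic program by rounding a configuration LP and repairing the outcome.
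\end{abstract}

\section{Introduction}
In a network augmentation problem, one buys additional edges, called \emph{links}, to raise the connectivity of a given graph. The basic example is the weighted Tree Augmentation Problem (WTAP), in which a tree has to be made $2$-edge-connected. The factor $2$ of Frederickson and J\'aJ\'a~\cite{FJ} was first beaten for instances of bounded \emph{cost ratio}, the quotient of the largest and the smallest link cost~\cite{Adj,FGKS,GKZ}. Arbitrary costs were handled later: Traub and Zenklusen~\cite{TZ} obtained $1.5+\varepsilon$, and Cohen-Addad, Drygala, Klein and Svensson~\cite{CDKS} recently obtained $1.49$.

\paragraph{The Directed Tree Augmentation Problem}
Neuwohner, Silina and Zlatin~\cite{NSZ} introduced a directed counterpart, WDTAP. The input is an oriented tree $T=(V,A)$ and a set $L$ of directed links with positive costs. A link $(u,v)$ \emph{covers} the arcs that are traversed backwards on the way from $u$ to $v$ in $T$, and we look for a cheapest set of links covering all arcs. They showed that WDTAP is APX-hard, that it has a simple $2$-approximation, and that it has a $(1.75+\varepsilon)$-approximation if the cost ratio is bounded. We are not aware of any later improvement. Our main result lowers the factor and removes the assumption on the costs.

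\begin{theorem}\label{thm:main}
For every $\varepsilon>0$, there is a polynomial-time $(1.5+\varepsilon)$-approximation algorithm for WDTAP.
\end{theorem}

In the setting of~\cite{NSZ}, which includes unit costs, we get well below $1.5$.

\begin{theorem}\label{thm:bounded}
For every $\Delta\ge1$, there is a polynomial-time $1.36$-approximation algorithm for WDTAP on instances with cost ratio at most $\Delta$.
\end{theorem}

By the reductions in~\cite{NSZ}, the same guarantees hold for covering a cross-free family by directed links, and for covering every edge of an undirected tree twice by a multiset of links (multi $2$-TAP). We do not know whether a factor below $1.5$ is possible for arbitrary costs, and we do not claim that either constant is optimal.

\paragraph{Further related work}
For undirected tree augmentation with unit costs, Cecchetto, Traub and Zenklusen~\cite{CTZ} achieve $1.393$, and a preprint of Kortsarz~\cite{Kor} announces $4/3$. Jain's iterative rounding~\cite{Jain} gives a factor of $2$ for a large class of undirected network design problems. For the $2$-edge-connected spanning subgraph problem, Hommelsheim and Kollenberg~\cite{HK} recently beat this factor under a bounded cost ratio. On the directed side, Hajiaghayi and Yun~\cite{HY} obtain a factor below $3/2$ for the unweighted strongly connected spanning subgraph problem.

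\paragraph{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states the results we use. Section~\ref{sec:compare} discusses earlier techniques, and Section~\ref{sec:overview} outlines ours. Sections~\ref{sec:trunks} and~\ref{sec:trim} construct trimmed instances, and Section~\ref{sec:sep} reduces WDTAP to them. Theorem~\ref{thm:main} is proved in Section~\ref{sec:two} and Theorem~\ref{thm:bounded} in Section~\ref{sec:bounded}.

\section{Preliminaries}\label{sec:prelim}
Let $I=(T,L,c)$ be a feasible instance with optimum value $\OPT(I)$. Parallel links are allowed. Fix a root $r$. Every arc has a \emph{type}: it is an \emph{up-arc} if it points towards $r$, and a \emph{down-arc} otherwise. For vertices or arcs $s,t$, we write $s\preceq t$ if $s$ lies on the path from $t$ to $r$, including $t$ itself. If also $s\neq t$, then $s$ is \emph{above} $t$. An \emph{antichain} is a set of pairwise incomparable arcs. For a vertex $v$, let $A_v$ be the set of arcs below $v$, and for $v\ne r$ let $a_v$ be the arc directly above $v$.

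The \emph{parent} $p(a)$ of an arc $a$ is the lowest arc above $a$ that has the same type, and $a$ is a \emph{child} of $p(a)$. For a vertex $v$ and a type $\kappa$, let $\pi_\kappa(v)$ be the lowest $\kappa$-arc above $v$. If such an arc does not exist, we write $\bot$. A \emph{segment} is a set of the form $\{a,p(a),\dots,p^j(a)\}$. Its highest arc is its \emph{first} arc, and its lowest arc is its \emph{last} arc.

For a link $\ell=(u,v)$, let $P_\ell$ be the $u$-$v$-path in $T$ and let $\apex(\ell)$ be its highest vertex. The path from $u$ to the apex is the \emph{down-side} of $\ell$, and the path from $v$ to the apex is its \emph{up-side}. The \emph{$\kappa$-leg} of $\ell$ is the set of $\kappa$-arcs on its $\kappa$-side. Each leg is empty or a segment, and $\ell$ covers exactly the arcs of its two legs. In particular, a link covers at most one arc from an antichain of arcs of one type. Let $L_a$ be the set of links covering $a$, with $L_\bot=\emptyset$. Let $\Lw_a$ be the set of links $\ell$ that have $a$ on $P_\ell$ but do not cover it.

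\begin{observation}\label{obs:first}
\begin{enumerate}[label=(\alph*)]
\item If $t$ is the first arc of the $\kappa$-leg of $\ell$, then $p(t)=\pi_\kappa(\apex(\ell))$.
\item If $f$ is a $\kappa$-arc, then the first arcs of the nonempty $\kappa$-legs of the links in $\Lw_f$ form an antichain.
\end{enumerate}
\end{observation}
\begin{proof}
Part (a) is immediate. For (b), let $P$ be the path from $f$ to $r$, including $f$. A link in $\Lw_f$ has $f$ on the side opposite to its $\kappa$-side. So its apex is on $P$, and its $\kappa$-side leaves $P$ there. Hence the first arc of its $\kappa$-leg is not on $P$, while all $\kappa$-arcs above it are. Two distinct arcs with this property are incomparable.
\end{proof}

For $x\in\mathbb R^L$ and $F\subseteq L$, we write $x(F)=\sum_{\ell\in F}x_\ell$ and $c(x)=\sum_\ell c(\ell)x_\ell$. A \emph{fractional solution} is a vector $x$ with
\begin{equation}\label{eq:lp}
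x\ge0\qquad\text{and}\qquad x(L_a)\ge1\quad\text{for all }a\in A.
\end{equation}

We use two known results. The first is the total unimodularity of network matrices.

\begin{lemma}[see {\cite[Chapter 19]{Sch}}]\label{lem:network}
Given directed paths with nonnegative costs in an oriented tree, and a set $Z$ of arcs contained in their union, a cheapest cover of $Z$ by these paths can be found in polynomial time. It costs no more than any fractional cover of $Z$.
\end{lemma}

The lemma applies to segments of one type, since these are directed paths in the forest defined by $p$. Covering the two types separately gives the $2$-approximation.

Let $\overline P_\ell$ be the shortest subpath of $P_\ell$ that contains all arcs covered by $\ell$. An arc $a\in A_v$ is \emph{visible} to $v$ if it is covered by a link $\ell$ such that $v$ is an inner vertex of $\overline P_\ell$. The \emph{visible width} of an instance is the largest size of an antichain of arcs of one type that are all visible to the same vertex.

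\begin{theorem}[{\cite[Section 6]{NSZ}}]\label{thm:dp}
For every constant $k$, instances of WDTAP with visible width at most $k$ can be solved optimally in polynomial time.
\end{theorem}

In~\cite{NSZ}, instances are assumed to contain all \emph{shadows} of their links, that is, all links obtained by shortening $P_\ell$. Adding shadows changes neither the optimum nor the visible width.

\section{Comparison with previous work}\label{sec:compare}
The algorithms in~\cite{Adj,FGKS,GKZ} for WTAP with bounded cost ratio contract heavily covered edges, decompose the tree along an LP solution, and take the better of two solutions on each part. Missing LP constraints are generated during the ellipsoid method. We keep this outline. In particular, the contraction step and the partial separation framework go back to Adjiashvili~\cite{Adj}.

In the directed setting, contraction bounds $x(L_a)$ but not $x(\Lw_a)$. This is the central difficulty identified in~\cite{NSZ}. The algorithm given there splits links into shadows and combines one instance of bounded visible width with two totally unimodular ones, built from so-called willows. The cost of the preparatory splits is charged to other links, which is why the cost ratio has to be bounded. One class of links ends up in three parts, and the trade-off gives $1.75$.

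The work closest to ours for arbitrary costs is the WTAP algorithm of~\cite{CDKS}. It distinguishes correlated from uncorrelated edges, and gets $1.5+\varepsilon$ from two roundings of a strong LP. Our attached arcs are analogous to their correlated edges. They reach $1.49$ by a clean-up phase that removes redundant cross-links and adds links inside the subtrees. Savings of a related kind appear in~\cite{GKZ,CTZ}. Section~\ref{sec:bounded} uses this clean-up idea, and consistency constraints between configurations as in~\cite{CDKS}, with a different repair step and analysis. Coverage in the wrong direction does not occur in these undirected problems.

\section{Our contribution}\label{sec:overview}
\paragraph{Trimming instead of splitting}
Given a fractional solution $x$, we partition the arcs of each type into \emph{trunks}, which are subtrees with a bounded number of leaves. At the top of each trunk, we shorten links of total $x$-value less than $3\delta$. A solution that uses such a link is charged for a fresh cover of the whole trunk. Since a shortened link meets at most four trunks, the total charge for $x$ is $O(\delta)c(x)$. This argument never compares the costs of two links.

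\paragraph{Two parts instead of three}
We declare certain tops of trunks \emph{hard}, and reattach all hard arcs to one common root. The key point is that the two legs of a link can then form a single directed path through this root even if they are not adjacent in $T$. So the parts of a link need not be shadows, and we can arrange that two parts always suffice. Links whose legs start at hard arcs are called \emph{free} and need only one part. All other links are called \emph{bound}.

\paragraph{Following the traffic in the wrong direction}
To apply Theorem~\ref{thm:dp}, we need the bound links passing any vertex to have bounded $x$-value. We achieve this by extending each trunk along the route taken by more than half of the relevant wrong-direction traffic. The inherited traffic then halves from one trunk to the next. As a result, one solution pays twice for bound links only, and another pays twice for free links only. This gives $1.5$.

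\paragraph{Bounded cost ratio}
Here we can also cut the tree into clusters of bounded size and sample a cover of each cluster independently. Free links between clusters are bought according to the sample at their up-leg. With constant probability they also cover what the cluster at the other end needs, and we repair the remaining gaps.

\section{Trunks and hard arcs}\label{sec:trunks}
Fix integers $1/\delta\ge6$ and $K\ge1$. The parameter $K$ matters only in Section~\ref{sec:bounded}. In this section and the next, $x$ is a fractional solution with
\begin{equation}\label{eq:light}
x(L_a)\le1/\delta\qquad\text{for all }a\in A.
\end{equation}
We use the constants
\[
\lambda=\delta^{-2}+1,\quad \nu=\frac{\lambda+K}{\delta},\quad \mu=\frac{1+\lambda+K+\delta^{-2}}{\delta},\quad M=2\mu+3\nu+\frac{2\mu}{\delta^2},\quad k=\lambda\Bigl(1+\frac M\delta\Bigr).
\]

\subsection{Trunks}
A \emph{trunk} $\tau$ will be a set of arcs of one type with a highest arc, its \emph{top}, such that $p(a)\in\tau$ for every other arc $a\in\tau$. The \emph{children of $\tau$} are the arcs $a\notin\tau$ with $p(a)\in\tau$. A trunk is \emph{small} if it has at most $K$ children, and \emph{large} otherwise. An arc $a$ with $p(a)\ne\bot$ is \emph{sheltered} if the trunk containing $p(a)$ contains $a$ or is small. For a $\kappa$-arc $f$, let
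\[
N_f=\{\ell\in\Lw_f:\text{ the $\kappa$-leg of $\ell$ is nonempty and its first arc is sheltered}\}.
\]

We build the trunks from the root downwards. As long as some arc lies in no trunk, choose such an arc $e$ for which $p(e)$ is $\bot$ or lies in a trunk. By Observation~\ref{obs:first}(a), the trunks built so far determine $N_e$. The new trunk $\tau(e)$ consists of the arcs $f\succeq e$ of the same type as $e$ that satisfy
\begin{equation}\label{eq:trunk}
x(L_e\cap L_f)\ge\delta\qquad\text{or}\qquad x(N_e\cap\Lw_f)>\tfrac12x(N_e).
\end{equation}
The first condition holds for $f=e$, and each condition passes from $f\neq e$ to $p(f)$. So $\tau(e)$ is a trunk with top $e$, and in the end the trunks partition $A$.

\begin{lemma}\label{lem:trunk}
An antichain within a trunk has at most $\lambda$ arcs. Moreover, $x(N_f)\le3\nu$ for every arc $f$.
\end{lemma}
\begin{proof}
By \eqref{eq:light}, at most $\delta^{-2}$ arcs of an antichain satisfy the first condition in \eqref{eq:trunk}. At most one satisfies the second, because the sets $\Lw_f$ of incomparable arcs of one type are disjoint.

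Let $f$ be an arc or a child of $\tau(e)$, of type $\kappa$. We claim that $x(N_f\setminus N_e)\le\nu$. A link $\ell\in N_f\setminus N_e$ is not in $\Lw_e$, so $e$ is above its apex. Hence $\pi_\kappa(\apex(\ell))\in\tau(e)$. The first arc of the $\kappa$-leg of $\ell$ is a sheltered child of this arc. So either it lies in $\tau(e)$, or $\tau(e)$ is small and it is a child of $\tau(e)$. By Observation~\ref{obs:first}(b), there are at most $\lambda+K$ such first arcs, and the claim follows from \eqref{eq:light}.

If $p(e)=\bot$, then $N_e=\emptyset$ by Observation~\ref{obs:first}(a). If $f$ is a child of $\tau(e)$, then it violates \eqref{eq:trunk}, so $x(N_f)\le\frac12x(N_e)+\nu$. By induction, $x(N_e)\le2\nu$ for every top $e$. The claim now gives $x(N_f)\le 3\nu$ for every arc $f$.
\end{proof}

\subsection{Free and bound links}
\begin{definition}
\begin{itemize}
\item An arc $a$ is \emph{attached} if it is sheltered or $x(L_a\cap L_{p(a)})\ge\delta$.
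\item A link is \emph{anchored} if both of its legs are nonempty and start at attached arcs.
\item An arc $a$ is \emph{hard} if it is not sheltered and the anchored links in $L_a\cap L_{p(a)}$ have $x$-value less than $\delta$.
\item A link is \emph{free} if each of its nonempty legs starts at a hard arc, and \emph{bound} otherwise.
\end{itemize}
\end{definition}

Every arc that is not attached is hard, and every hard arc is the top of a trunk. An arc has at most $\lambda+K+\delta^{-2}$ attached children. Let $J_\kappa(v)$ be the set of links that cover $\pi_\kappa(v)$ or an attached child of it, with $J_\kappa(v)=\emptyset$ if $\pi_\kappa(v)=\bot$. Then $x(J_\kappa(v))\le\mu$.

\begin{lemma}\label{lem:thin}
Let $v$ be a vertex and $\kappa$ a type. The bound links $\ell$ that satisfy $\apex(\ell)\preceq v$ and cover a $\kappa$-arc in $A_v$ have total $x$-value at most $M$.
\end{lemma}
\begin{proof}
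Let $\kappa'$ be the other type. The links in $J_\kappa(v)\cup J_{\kappa'}(v)$ contribute at most $2\mu$. Let $\ell$ be any other link as in the statement. Its $\kappa$-side contains $v$, and it does not cover $\pi_\kappa(v)$. So all arcs between $v$ and $\apex(\ell)$ have type $\kappa'$, and the first arc of the $\kappa$-leg has parent $\pi_\kappa(v)$. As $\ell\notin J_\kappa(v)$, this arc is not attached, so it is hard.

Since $\ell$ is bound, its $\kappa'$-leg starts at an arc $t$ that is not hard, and hence attached. As $\ell\notin J_{\kappa'}(v)$, we get $\apex(\ell)\ne v$. Thus $a_v$ has type $\kappa'$ and $\ell\in\Lw_{a_v}$. If $t$ is sheltered, then $\ell\in N_{a_v}$. By Lemma~\ref{lem:trunk}, such links contribute at most $3\nu$.

Let $Z$ be the set of arcs $t$ that arise in this way and are not sheltered. It is an antichain by Observation~\ref{obs:first}(b). For each $t\in Z$, the anchored links in $L_t\cap L_{p(t)}$ have $x$-value at least $\delta$. Let $g$ be one of them. As $p(t)$ is above $v$, so is $\apex(g)$. Let $u$ be the highest vertex that can be reached from $v$ by moving up along $\kappa'$-arcs. There are two cases.
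\begin{itemize}
\item If $u\preceq\apex(g)$, then the $\kappa$-leg of $g$ starts at an attached child of $\pi_\kappa(v)$. So $g\in J_\kappa(v)$.
\item Otherwise, the $\kappa'$-side of $g$ contains $u$, because $t\in A_u$. Then $g$ covers $\pi_{\kappa'}(u)$, or its $\kappa'$-leg starts at an attached child of $\pi_{\kappa'}(u)$. So $g\in J_{\kappa'}(u)$.
\end{itemize}
No link covers two arcs of $Z$, so $\delta|Z|\le2\mu$. By \eqref{eq:light}, the remaining links contribute at most $2\mu/\delta^2$.
\end{proof}

\section{Trimmed instances}\label{sec:trim}
\begin{definition}
Let $e$ be the top of a trunk. A link $\ell\in L_e$ is \emph{cut at $e$} if one of the following holds.
\begin{enumerate}[label=(C\arabic*)]
\item $p(e)\ne\bot$, and $\ell$ covers the top of the trunk containing $p(e)$.
\item $e$ is hard, and $\ell$ is anchored and covers $p(e)$.
\item $\ell$ is bound, and the bound links $g\in L_e$ with $\apex(g)\preceq\apex(\ell)$ have $x$-value less than $\delta$.
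\end{enumerate}
\end{definition}

Each rule applies to links of total $x$-value less than $\delta$. For (C1) this follows from \eqref{eq:trunk}, and for (C2) from the definition of hard arcs. For (C3), consider a link with lowest apex among those to which the rule applies.

Remove from the legs of $\ell$ all trunks at whose tops $\ell$ is cut. If $\ell$ is cut at $e$, then by (C1) it is also cut at all lower tops on the same leg. So what remains of each leg is a possibly empty initial part. Let $\hat\ell$ be the shadow of $\ell$ with the same apex and with these shortened legs. It inherits the cost of $\ell$ and the label free or bound.

The links $\hat\ell$ form the \emph{$(\delta,K)$-trimmed instance} $\hat I$, which is given together with its trunks, hard arcs and labels. Every solution of $\hat I$ yields a solution of $I$ of the same cost. Rule (C1) has the following consequences.

\begin{observation}\label{obs:legs}
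A leg in $\hat I$ meets at most two trunks, and only one if it starts at a top. In particular, a nonempty leg of a free link starts at a hard top and stays in its trunk. Every leg meets at most one small trunk with a hard top.
\end{observation}

The last statement holds because the children of a small trunk are sheltered, and hence not hard. We now show that trimming is cheap, and then establish the two properties for which it was designed.

\begin{lemma}\label{lem:weights}
The instance $\hat I$ is feasible. In polynomial time, we can compute weights $w\colon L\to\mathbb R_{>0}$ such that $w(x)\le(1+24\delta)c(x)$ and $w(F)\ge\OPT(\hat I)$ for every solution $F$ of $I$.
\end{lemma}
\begin{proof}
An arc of $\tau(e)$ loses only the links that are cut at $e$, so it keeps $x$-value at least $1-3\delta\ge\frac12$. Hence $2x$ is a fractional solution of $\hat I$. Let $\rho(e)$ be the minimum cost of covering $\tau(e)$ in $\hat I$. By Lemma~\ref{lem:network}, we can compute $\rho(e)$, and it is at most $2\sum c(\ell)x_\ell$, where the sum is over the links for which $\hat\ell$ covers an arc of $\tau(e)$. By Observation~\ref{obs:legs}, $\sum_e\rho(e)\le8c(x)$. Define
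\[
w(\ell)=c(\ell)+\sum_{e\colon\ell\text{ is cut at }e}\rho(e).
\]
Then $w(x)\le c(x)+3\delta\cdot8c(x)$. Given a solution $F$ of $I$, take $\hat\ell$ for each $\ell\in F$, and add a cheapest cover of $\tau(e)$ whenever a link of $F$ is cut at $e$. This solves $\hat I$ at cost at most $w(F)$.
\end{proof}

Let $I^\circ$ arise from $\hat I$ by splitting every free link at its apex into two links, one for each leg and each at the full cost.

\begin{lemma}\label{lem:width}
The visible width of $I^\circ$ is at most $k$, and no arc is visible to $r$ in $I^\circ$.
\end{lemma}
\begin{proof}
Let $Y\subseteq A_v$ be an antichain of $\kappa$-arcs visible to $v$. Each trunk contains at most $\lambda$ of them. A trunk that meets $Y$ and has its top outside $A_v$ contains $\pi_\kappa(v)$, so there is at most one such trunk. Let $E$ be the set of tops in $A_v$ whose trunks meet $Y$. It suffices to show $|E|\le M/\delta$.

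Let $e\in E$, and let $g$ be a link of $I^\circ$ that makes an arc of $\tau(e)$ visible to $v$. If $g$ were a leg of a free link, it would start at $e\in A_v$, and $v$ would not be an inner vertex of $\overline P_g$. So $g=\hat\ell$ for a bound link $\ell$ with $\apex(\ell)\preceq v$ that covers $e$ and is not cut at $e$. This has two consequences. First, no top of type $\kappa$ lies in $A_v$ above $e$, as otherwise (C1) would apply. So $E$ is an antichain. Second, as (C3) does not apply, the bound links in $L_e$ with apex $\preceq v$ have $x$-value at least $\delta$. Lemma~\ref{lem:thin} gives $\delta|E|\le M$.

Finally, a bound link has a leg whose first arc is not hard and therefore has a parent. By Observation~\ref{obs:first}(a), its apex is not $r$. All other links of $I^\circ$ have their apex as an endpoint. So $r$ is not an inner vertex of any link path.
\end{proof}

\begin{lemma}\label{lem:tu}
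Given a fractional solution $y$ of $\hat I$, we can compute in polynomial time a solution of $\hat I$ of cost at most
\[
\sum_{\ell\text{ free}}c(\ell)y_\ell+2\sum_{\ell\text{ bound}}c(\ell)y_\ell .
\]
The solution can be computed without knowing $y$.
\end{lemma}
\begin{proof}
We rearrange the arcs of $T$ into a new tree $T^*$. It has a root $r^*$ and a vertex $v_a$ for every $a\in A$. The arc $a$ joins $v_a$ to $r^*$ if $a$ is hard, and to $v_{p(a)}$ otherwise. Up-arcs are directed towards $r^*$, and down-arcs away from it.

Call a segment \emph{unbroken} if none of its arcs after the first is hard. An unbroken segment is a directed path in $T^*$. If its first arc is hard, we call it \emph{rooted}; the path then ends in $r^*$ (for up-arcs) or starts in $r^*$ (for down-arcs). So the union of two rooted segments of different types is also a directed path. We regard the empty set as rooted.

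By Observation~\ref{obs:legs}, both legs of a free link of $\hat I$ are rooted, so they form one path. Now let $\ell$ be bound. If $\ell$ is anchored, both legs of $\hat\ell$ are unbroken by (C2), which gives two paths. Otherwise, one leg of $\ell$ is empty or starts at an arc that is not attached, and hence is a hard top. The corresponding leg of $\hat\ell$ is rooted. The other leg of $\hat\ell$ meets at most two trunks, so it consists of an unbroken segment followed by a rooted one, either of which may be empty. We join the two rooted segments, and again obtain two paths.

Give every path the cost and the $y$-value of its link, compute a cheapest cover of $A$ by Lemma~\ref{lem:network}, and return the links of the chosen paths.
\end{proof}

\section{The partial separation framework}\label{sec:sep}
The trimmed instance depends on $x$. As in~\cite{Adj,GKZ,NSZ}, we search for a suitable $x$ with the ellipsoid method.

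\begin{lemma}\label{lem:reduction}
Fix $\delta$, $K$ and $\alpha\in[1,2]$. If $(\delta,K)$-trimmed instances admit a polynomial-time $\alpha$-approximation, then WDTAP admits a polynomial-time $(\alpha+50\delta)(1+\delta)^2$-approximation. The same holds if both problems are restricted to cost ratio at most $\Delta$.
\end{lemma}
\begin{proof}
Let $F^*$ be an optimum solution. Using the $2$-approximation, we find $O(1/\delta)$ values, one of which satisfies $c(F^*)\le C\le(1+\delta)c(F^*)$. We try all of them and return the best solution found. For the right value $C$, consider the box
\[
\mathcal B=\chi^{F^*}+[0,\delta C/c(L)]^L .
\]
Given a point $x$, the following procedure either returns a good solution or separates $x$ from $\mathcal B$.

If $x$ violates \eqref{eq:lp} or $c(x)\le(1+\delta)C$, return the violated inequality. Otherwise, let $H=\{a: x(L_a)>1/\delta\}$. The vector $\delta x$ covers $H$ fractionally. Applying Lemma~\ref{lem:network} to each type, we find a cover $S_H$ of $H$ of cost at most $2\delta c(x)$. Contract $H$, so that \eqref{eq:light} holds. Construct $\hat I$ and $w$ for the contracted instance, and compute an $\alpha$-approximate solution $S$ of $\hat I$.

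By Lemma~\ref{lem:weights}, every $y\in\mathcal B$ satisfies $w(y)\ge w(F^*)\ge\OPT(\hat I)\ge c(S)/\alpha$. If $w(x)<c(S)/\alpha$, return this inequality. Otherwise, return the solution formed by $S_H$ and the original links of $S$. Its cost is at most
\[
\alpha w(x)+2\delta c(x)\le(\alpha+50\delta)c(x)\le(\alpha+50\delta)(1+\delta)^2c(F^*).
\]

The weights $w(\ell)$ and the value $c(S)$ are sums of polynomially many link costs, so all inequalities have polynomial encoding length. The box $\mathcal B$ has volume at least $2^{-\mathrm{poly}}$ and lies in a known ball of radius $2^{\mathrm{poly}}$. Hence the ellipsoid method~\cite{GLS} can receive only polynomially many separating inequalities before the procedure returns a solution. For the other values of $C$, we stop after the same number of steps. Neither contraction nor trimming increases the cost ratio.
\end{proof}

\section{Best of two solutions}\label{sec:two}
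\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=1$, and let $\hat I$ be a $(\delta,K)$-trimmed instance. Let $F$ be an optimum solution of $\hat I$, with free links $F_{\rm free}$ and bound links $F_{\rm bound}$. By Lemma~\ref{lem:width} and Theorem~\ref{thm:dp}, we can solve $I^\circ$ optimally. This yields a solution of $\hat I$ of cost at most $2c(F_{\rm free})+c(F_{\rm bound})$. Lemma~\ref{lem:tu} with $y=\chi^F$ yields a solution of cost at most $c(F_{\rm free})+2c(F_{\rm bound})$. The two bounds add up to $3c(F)$, so the better solution is a $1.5$-approximation for $\hat I$. Now apply Lemma~\ref{lem:reduction} with $\delta$ so small that $(1.5+50\delta)(1+\delta)^2\le1.5+\varepsilon$.
\end{proof}

\section{Instances of bounded cost ratio}\label{sec:bounded}
Fix $\eta\in(0,1)$, and set
\[
K=\lceil\lambda\Delta/\eta\rceil,\qquad m=2k+\lceil4k\Delta/\eta\rceil,\qquad m'=\lceil2m\Delta/\eta\rceil .
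\]
This is not circular, as $\lambda$ depends only on $\delta$. Let $\hat I$ be a $(\delta,K)$-trimmed instance with costs in $[1,\Delta]$. In this section, links and legs are those of $\hat I$.

\subsection{Clusters and a configuration LP}
For $Z\subseteq A$, let $s(Z)$ be the least number of legs needed to cover $Z$. It can be computed by Lemma~\ref{lem:network}. We partition $A$ into \emph{clusters} by processing the vertices from the leaves upwards. When we reach $v$, let $Z_v$ be the set of arcs in $A_v$ that are not yet in a cluster. If $v=r$ or $s(Z_v)\ge m$, then every branch of $Z_v$ at $v$ becomes a cluster. Let $W$ be the set of vertices other than $r$ at which this happens. Each cluster $B$ is connected, has a unique highest arc, and satisfies $s(B)\le m$. We denote the upper end of that arc by $v_B$.

For each small trunk of down-arcs whose top $e$ is hard, we call the intersection of $\tau(e)$ with the cluster of $e$ a \emph{region}. We will cover $A$ by two kinds of \emph{pieces} of links. Each piece has the cost of its link.
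\begin{itemize}
\item For a link $\ell$ and a cluster $B$, the \emph{local piece} $(\ell,B)$ covers the arcs of $B$ that $\ell$ covers. It \emph{belongs} to $B$.
\item Let $\ell$ be a free link whose legs are nonempty and start in different clusters, and whose down-leg lies in a small trunk. Then $\ell$ gives a \emph{bridge}, which covers the part of each leg that lies in the cluster where this leg starts. The bridge \emph{belongs} to these two clusters, its \emph{up-cluster} and its \emph{down-cluster}.
\end{itemize}
By Observation~\ref{obs:legs}, a local piece meets at most one region. The down-arcs covered by a bridge form a segment in a region, starting at the top of the region.

\begin{lemma}\label{lem:pieces}
There is a set of pieces that covers $A$, costs at most $(1+\eta)(1+2\eta)\OPT(\hat I)$, and has at most $m'$ members belonging to any one cluster.
\end{lemma}
\begin{proof}
Let $F$ be an optimum solution, so $|F|\le c(F)$, and let $F^\circ$ be the corresponding solution of $I^\circ$. Say that $g\in F^\circ$ \emph{enters} a cluster $B$ if it covers an arc of $B$ and $v_B$ is an inner vertex of $\overline P_g$. If $g$ covers arcs in two clusters, it enters at least one of them. So there is at most one cluster in which $g$ covers an arc without entering. We call it the \emph{home} of $g$. The home of a single leg is the cluster of its first arc.

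\emph{Entering links.} By Lemma~\ref{lem:width}, no cluster with $v_B=r$ is entered. For $v\in W$, consider the arcs in clusters $B$ with $v_B=v$ that are covered by links entering $B$. They are visible to $v$, so the lowest ones number at most $k$ per type. An entering link that covers such an arc also covers all arcs of that type above it in the cluster. Hence $2k$ legs suffice to cover all these arcs. Let $G$ be the resulting set of at most $2k|W|$ local pieces.

Each $Z_v$ with $v\in W$ is covered by these $2k$ legs and by the links of $F^\circ$ whose home lies in $Z_v$. Therefore $m|W|\le2k|W|+2|F|$, and
\[
c(G)\le2k\Delta\cdot\frac{2|F|}{m-2k}\le\eta c(F).
\]

\emph{Homes.} It remains to cover what the links of $F^\circ$ cover in their homes. For $\ell\in F$, one local piece or one bridge does this, unless $\ell$ is free and its down-leg lies in a large trunk. In that case, we take the local piece for its up-leg, if there is one. The down-legs left over in one large trunk all start at its top. So at most $\lambda$ of them contain all the others, and $\lambda$ local pieces suffice.

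The trunks of down-arcs form a forest. The tops of its leaves form an antichain, so it has at most $|F|$ leaves, and hence at most $|F|/K$ large trunks. The additional pieces thus cost at most $\lambda\Delta|F|/K\le\eta c(F)$. We have found a cover $F'$ of $A$ by pieces with $c(F')\le(1+2\eta)c(F)$.

\emph{Overfull clusters.} At most $2|F'|/m'$ clusters have more than $m'$ members of $F'$ belonging to them. Delete all pieces that belong to these clusters. If a deleted bridge also belongs to a cluster that is not overfull, add the local piece of its link in that cluster. Finally, cover each overfull cluster by at most $m\le m'$ local pieces. The cost grows by at most $m\Delta\cdot 2|F'|/m'\le\eta c(F')$.
\end{proof}

A \emph{configuration} of a cluster $B$ is a set of at most $m'$ pieces that belong to $B$ and together cover $B$. Our LP has a variable $y_g\geq 0$ for each piece $g$, and a variable $z_{B,C}\ge0$ for each cluster $B$ and each configuration $C$ of $B$. Let $q_{B,f}$ denote the sum of $z_{B,C}$ over the configurations $C$ that contain a bridge covering the arc $f$. We minimize $\sum_gc(g)y_g$ subject to
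\begin{align}
\textstyle\sum_Cz_{B,C}&=1&&\text{for every cluster }B,\notag\\
\textstyle\sum_{C\ni g}z_{B,C}&=y_g&&\text{for every cluster $B$ and piece $g$ belonging to }B,\notag\\
q_{B,f}&\le\textstyle\sum_{B'\ne B}q_{B',f}&&\text{for every cluster $B$ and arc $f$ of a region in }B.\label{eq:union}
\end{align}
This LP has polynomial size. The cover from Lemma~\ref{lem:pieces} gives a feasible solution; constraint \eqref{eq:union} holds because a bridge covering $f$ also belongs to its up-cluster. Fix an optimum solution $(y,z)$, and let $Y_{\rm loc}$ and $Y_{\rm br}$ be the contributions of the local pieces and of the bridges to its cost. Then
\begin{equation}\label{eq:value}
Y_{\rm loc}+Y_{\rm br}\le(1+\eta)(1+2\eta)\OPT(\hat I).
\end{equation}

\subsection{Rounding and repair}
Let $X$ be a region. Within $X$, we treat the parent of its top as a dummy arc. For $f\in X$, let $X_f=\{a\in X:a\succeq f\}$, and let $\opt_f$ be the minimum cost of covering $X_f$ by local pieces. It can be computed by Lemma~\ref{lem:network}. The next lemma will pay for all repairs in $X$.

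\begin{lemma}\label{lem:nested}
Let $(d_f)_{f\in X}$ satisfy $d_f\ge d_{p(f)}$, with $d=0$ on the dummy arc. Suppose that for each $f\in X$, the local pieces covering $f$ have $y$-value at least $d_f$. Then
\[
\sum_{f\in X}(d_f-d_{p(f)})\,\opt_f\le\sum_{g\text{ local, meeting }X}c(g)y_g .
\]
\end{lemma}
\begin{proof}
Every local piece $g$ that meets $X$ does so in a segment. We assign to it a finite union of intervals $U_g\subseteq[0,\infty)$ of length at most $y_g$. The sets are initially empty and only grow. Process the arcs of $X$ from the top downwards, ensuring that right after $f$ is processed, the sets of the pieces covering $f$ partition $[0,d_f)$.

When we reach $f$, each piece covering $f$ either starts at $f$ and has an empty set, or covers $p(f)$ and has not changed since $p(f)$ was processed. So the sets of these pieces are disjoint subsets of $[0,d_f)$. Their capacities $y_g$ add up to at least $d_f$, so we can distribute the rest of $[0,d_f)$ among them.

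In the end, for every $t\ge0$, the pieces $g$ with $t\in U_g$ cover all sets $X_f$ with $d_{p(f)}\le t<d_f$. These arcs $f$ form an antichain, so no piece meets two of these sets. Hence $\sum_{f\colon d_{p(f)}\le t<d_f}\opt_f\le\sum_{g\colon t\in U_g}c(g)$. Integrate over $t$.
\end{proof}

\begin{lemma}\label{lem:round}
In polynomial time, we can compute a solution of $\hat I$ of cost at most $1.288\,Y_{\rm loc}+1.4\,Y_{\rm br}$.
\end{lemma}
\begin{proof}
We first describe a randomized algorithm. Independently for each cluster $B$, draw a configuration $C_B$ according to $z_{B,\cdot}$. Buy all local pieces that were drawn, and all bridges that were drawn by their up-cluster. The expected cost is $Y_{\rm loc}+Y_{\rm br}$. An arc can remain uncovered only if it lies in a region and is covered by a bridge in the configuration of its own cluster.

\emph{Setup.} Fix a region $X$ in a cluster $B$. Let $O\subseteq X$ be the set of arcs covered by bridges in $C_B$. Let $R\subseteq X$ be the set of arcs covered by bridges drawn by other clusters; these bridges have been bought. We also count the dummy arc as a member of $R$. The sets $O$ and $R$ are independent, and $f\in R\cap X$ implies $p(f)\in R$. Define
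\[
u_f=\max\{2/5,\ \Pr[f\notin R]\},\qquad Q_f=-\ln u_f,\qquad\sigma=\ln(5/2).
\]
Then $0\le Q_f\le Q_{p(f)}\le\sigma$. Call $f$ \emph{weak} if $u_f>2/5$, and a \emph{frontier arc} if $f$ is weak and $p(f)$ is not. For a weak arc $f$, independence and \eqref{eq:union} give $u_f=\prod_{B'\ne B}(1-q_{B',f})\le\exp(-q_{B,f})$. Therefore
\begin{equation}\label{eq:qQ}
\Pr[f\in O]=q_{B,f}\le Q_f .
\end{equation}
For a frontier arc $f$, we have $\Pr[f\in R]<3/5\le\Pr[p(f)\in R]$. Using an independent biased coin, we can thus define an event $D_f$ with
\[
\{f\in R\}\subseteq D_f\subseteq\{p(f)\in R\}\qquad\text{and}\qquad\Pr[D_f]=3/5,
\]
namely: $f\in R$, or $p(f)\in R$ and the coin shows heads. For a weak arc $f$ that is not a frontier arc, let $D_f$ be the event $p(f)\in R$. In both cases, $D_f$ is independent of $C_B$ and has probability $1-u_{p(f)}$.

\emph{Repair.} We make the following purchases for $X$.
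\begin{enumerate}
\item Consider each bridge $g\in C_B$ that meets $X$. If $g$ covers no weak arc of $X$, buy it if its last arc in $X$ is not in $R$. Otherwise, $g$ covers exactly one frontier arc $f$ of $X$, and we buy it if $D_f$ fails.
\item For each weak arc $f$, let $E_f$ be the event that $f\in O$, $f\notin R$ and $D_f$ holds. If $E_f$ occurs, buy a cheapest cover of $X_f$ by local pieces.
\end{enumerate}
To check feasibility, let $a\in O\setminus R$ be covered by a bridge $g\in C_B$ that is not bought in step~1. The last arc of $g$ in $X$ is not in $R$, so $g$ covers a frontier arc $f$ for which $D_f$ holds. Then $p(f)\in R$, and hence $f\preceq a$. Let $f'$ be the highest arc of the segment from $f$ to $a$ that is not in $R$. Then $E_{f'}$ occurs, and $a$ is covered in step~2.

\emph{Cost.} Step~1 buys a bridge $g$ with probability at most $\frac25y_g$. Over all regions, this costs at most $0.4\,Y_{\rm br}$ in expectation. For step~2, let
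\[
h(t)=\int_t^\sigma \xi\exp(-\xi)\,d\xi=(1+t)\exp(-t)-\tfrac25(1+\sigma).
\]
By \eqref{eq:qQ}, every weak arc $f$ satisfies
\[
\Pr[E_f]=q_{B,f}\,(u_f-u_{p(f)})\le Q_f\int_{Q_f}^{Q_{p(f)}}\exp(-\xi)\,d\xi\le h(Q_f)-h(Q_{p(f)}).
\]
The function $h$ is concave on $[0,1]$. Its tangent at $t_0=0.452$ gives, for $t\in[0,1]$,
\[
h(t)\le(1+t_0^2)\exp(-t_0)-\tfrac25(1+\sigma)+t_0\exp(-t_0)(1-t)\le0.288\,(1-t),
\]
because $(1+t_0^2)\exp(-t_0)<0.7664<\frac25(1+\sigma)$ and $t_0\exp(-t_0)<0.288$.

Put $d_f=h(Q_f)/0.288$. If $f$ is not weak, then $d_f=0$. If $f$ is weak, then $d_f\le1-Q_f\le1-q_{B,f}$. This is at most the $y$-value of the local pieces covering $f$, since every configuration of $B$ covers $f$. So Lemma~\ref{lem:nested} applies, and the expected cost of step~2 is at most
\[
0.288\sum_{f\in X}(d_f-d_{p(f)})\,\opt_f\le0.288\sum_{g\text{ local, meeting }X}c(g)y_g .
\]
A local piece meets at most one region, so the total over all regions is at most $0.288\,Y_{\rm loc}$.

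\emph{Derandomization.} Counting repeated purchases, the cost is a sum of polynomially many terms, each a known number times the indicator of an event. Each event is a Boolean combination of a constant number of events of the forms $g\in C_B$, $f\notin O$, $f\notin R$, and a coin showing heads. Each of these is an intersection of conditions on individual independent random variables, whose distributions are rational and explicitly known. So all conditional expectations can be computed exactly in polynomial time by inclusion--exclusion, and the method of conditional expectations applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Adding up the $y$-values of the pieces of each link gives a fractional solution of $\hat I$. Bridges come from free links, so Lemma~\ref{lem:tu} yields a solution of cost at most $2Y_{\rm loc}+Y_{\rm br}$. The better of this solution and the one from Lemma~\ref{lem:round} costs at most
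\[
0.1005\,(2Y_{\rm loc}+Y_{\rm br})+0.8995\,(1.288\,Y_{\rm loc}+1.4\,Y_{\rm br})\le1.3598\,(Y_{\rm loc}+Y_{\rm br}).
\]
By \eqref{eq:value}, this is an $\alpha$-approximation for $\hat I$ with $\alpha=1.3598(1+\eta)(1+2\eta)$. Choose $\eta$ and $\delta$ so small that $(\alpha+50\delta)(1+\delta)^2\le1.36$, and apply Lemma~\ref{lem:reduction}.
\end{proof}

The cost ratio is used only in Lemma~\ref{lem:pieces}. With arbitrary costs, an expensive link may run through many clusters of cheap links, and we do not know how to make these clusters independent at a small cost. This is what keeps Theorem~\ref{thm:main} at $1.5+\varepsilon$.

\end{document}
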